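\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\pitchfork}
\newcommand{\cost}{\operatorname{cost}}

\title{Monotone twisted duality for embedded graphs and hypermaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ellis-Monaghan and Moffatt proved that two embedded graphs are twisted duals if and only if their medial graphs are isomorphic as abstract graphs. We strengthen this theorem and extend it to hypermaps, whose medial graphs have arbitrary even degrees. If two hypermaps with $n$ edges have isomorphic medial graphs, then one can be carried to the other by at most $2n$ single-edge twisted duals, along which the numbers of vertices and of faces both weakly fall, and then both weakly rise. More precisely, $2d$ steps suffice when the hypermaps differ at $d$ edges, and this bound is attained by embedded graphs. The result contains Kotzig's theorem on transformations of Euler circuits, and it shows that any two bi-Eulerian embeddings of a graph are connected by changes at single vertices. The analogous statement for vertices, faces and Petrie circuits together is false.
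\end{abstract}

\maketitle

\section{Introduction}

We show that twisted duality can be carried out monotonically. Two embedded graphs, or more generally two hypermaps, that have the same abstract medial graph can be brought to a common form, one edge at a time, without ever increasing the number of vertices or the number of faces of either. We also find a sharp bound on the number of steps.

\medskip

The twisted duals of an embedded graph $G$ are obtained by half-twisting edges and by forming partial duals in the sense of Chmutov \cite{Ch}. They make up the orbit $Orb(G)$ of $G$ under the ribbon group. The main theorem of Ellis-Monaghan and Moffatt \cite{EMM} identifies this orbit as
\begin{equation}\label{e.emm}
Orb(G)=\{H \mid H_m\cong G_m\},
\end{equation}
where $G_m$ is the medial graph and $\cong$ is isomorphism of abstract graphs.

Equation \eqref{e.emm} gives no control over the topology of the graphs that are met on the way from $G$ to $H$, and how topological invariants vary over an orbit is one of the questions raised in \cite{EMM}. Suppose, for example, that $G$ and $H$ each have one vertex and one face. Can we pass from one to the other through graphs with one vertex and one face? Changing each edge directly to its final form need not work, in whatever order the edges are taken (Example~\ref{x.torus}). It is also natural to ask what becomes of \eqref{e.emm} when the medial graph is not $4$-regular.

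We answer both questions. In Section~\ref{s.td} we extend half-twists to the edges of a hypermap, and we call a twisted dual at a single edge a \emph{descent} if it increases neither the number of vertices nor the number of faces. In Section~\ref{s.main} we prove that if $G$ and $H$ are hypermaps with $n$ edges, then:
\begin{itemize}
\item $G_m\cong H_m$ if and only if $G$ and $H$ are twisted duals, if and only if they can be made equal by at most $2n$ descents in total (Theorem~\ref{t.main});
\item these descents can be broken into linearly many half-twists, dual half-twists and partial duals, each of which is again a descent (Theorem~\ref{t.main});
\item if $G$ and $H$ differ at only $d$ edges, then $2d$ descents suffice, and for every even $d\ge4$ there are embedded graphs for which $2d$ are needed (Theorem~\ref{t.sharp}).
\end{itemize}
Thus an orbit remains connected, with diameter at most $2n$, when arbitrary upper bounds are imposed on its numbers of vertices and faces, or an arbitrary lower bound on its Euler genus. Imposing no bound gives \eqref{e.emm}. The ribbon group treats vertices, faces and Petrie circuits symmetrically, so one would like to bound all three at once. Proposition~\ref{p.petrie} shows that this cannot be done.

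\medskip

Equation \eqref{e.emm} has been developed in several directions. Twisted duality was described in terms of flags by Ellingham and Zha \cite{EZ} and by Dunshee and Ellingham \cite{DE}, and it was carried over to delta-matroids in \cite{BH,CMNR}. Orbits have been shown to contain members with special properties, such as orientable bouquets \cite{AE} and checkerboard colourable graphs \cite{YJ}. Partial duality for hypermaps is due to Chmutov and Vignes-Tourneret \cite{CV} and to Smith \cite{Sm}, and medial graphs of hypermaps are studied in \cite{CH,HM}. With the definitions below, the bare extension of \eqref{e.emm} to hypermaps is easy. The substance of this paper is the monotonicity and the bound.

The closest earlier results concern Euler circuits. Kotzig \cite{Ko} proved that any two Euler circuits of a $4$-regular graph are related by reversals of closed subtrails ($\kappa$-transformations), and Abrham and Kotzig \cite{AK} extended this to all Eulerian graphs. Fleischner, Sabidussi and Wenger \cite{FSW} proved a version for Euler circuits compatible with a fixed system of forbidden transitions. In our language these theorems control the number of vertices alone. Here two circuit partitions move, and they must remain compatible with each other throughout. Compatible pairs of Euler circuits, or \emph{bi-Eulerian embeddings}, exist by theorems of Edmonds \cite{Ed} and Kotzig \cite{Ko}, and were recently studied by Ellingham and Ellis-Monaghan \cite{EE}. Corollary~\ref{c.bi} shows that they are all connected to one another. It may be compared with the theorem of Farber, Richter and Shank \cite{FRS} on pairs of disjoint spanning trees.

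\section{Embedded graphs and hypermaps}\label{s.hyp}

By a \emph{matching} of a finite set we always mean a perfect matching, and we write $M(x)$ for the partner of $x$ in $M$. The union of two matchings $M$ and $N$ is a disjoint union of even cycles, where a common pair counts as a cycle of length two. We write $c(M,N)$ for the number of these cycles, and $M\tr N$ when $c(M,N)=1$.

\begin{definition}
A \emph{hypermap} $G=(X;\mu,a,b)$ is a finite set $X$ of \emph{flags} with three matchings. Its \emph{vertices}, \emph{faces} and \emph{edges} are the cycles of $\mu\cup a$, of $\mu\cup b$ and of $a\cup b$, respectively. Their numbers are $v(G)$, $f(G)$ and $e(G)$. An edge $e$ with $2k$ flags has \emph{size} $|e|=k$.
\end{definition}

This is the standard flag model \cite{CV,HM}, and hypermaps are considered up to isomorphism. Geometrically, vertices and edges are discs, and an edge of size $k$ is attached to the vertices along $k$ disjoint arcs. The flags are the ends of these arcs. The matching $a$ follows the attaching arcs, $b$ follows the remaining arcs on the edges, and $\mu$ follows the remaining arcs on the vertices. \emph{Embedded graphs} are the hypermaps in which every edge has size two. We ignore isolated vertices, which twisted duality does not affect. The Euler genus of a hypermap with $m$ components is
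\begin{equation}\label{e.genus}
2m+|X|/2-e(G)-v(G)-f(G).
\end{equation}

Abstract graphs may have loops and multiple edges. We regard one as a set of half-edges, partitioned into vertices, together with a matching $\mu$ whose pairs are the edges. It is \emph{Eulerian} if all degrees are even; we do not require it to be connected. The \emph{medial graph} $G_m$ is the Eulerian graph whose half-edges are the flags of $G$, whose vertices are the edges of $G$, and whose edges are the pairs of $\mu$. For an embedded graph this is the usual medial graph, with its embedding forgotten.

A \emph{transition} at a vertex $w$ of an Eulerian graph $F$ is a matching of the half-edges at $w$. A \emph{transition system} $x$ consists of a transition $x_w$ at every vertex, and its \emph{circuits} are the cycles of $\mu\cup x$. It is an \emph{Euler system} if it has one circuit in each component of $F$.

\begin{definition}
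A \emph{marking} of $F$ is a pair $\sigma=(a,b)$ of transition systems such that $a_w\tr b_w$ at every vertex $w$. We write $\sigma_w=(a_w,b_w)$, and $F_\sigma$ for the hypermap $(X;\mu,a,b)$, where $X$ is the set of half-edges of $F$.
\end{definition}

Directly from the definitions,
\begin{equation}\label{e.mark}
\{G\mid G_m\cong F\}=\{F_\sigma\mid \sigma\text{ is a marking of }F\}.
\end{equation}
At a vertex of degree four there are three transitions, and $\sigma_w$ is any ordered pair of distinct ones. These six choices correspond to the arrow marked vertex states of \cite{EMM}, and the $F_\sigma$ are then the cycle family graphs of $F$.

\section{Twisted duality and descents}\label{s.td}

\subsection{Elementary moves}

A \emph{switch} of a matching replaces two of its pairs by one of the two other pairings of the same four points. We will use the following observations, which are seen by tracing the cycles.

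\begin{lemma}\label{l.switch}
Let $M$ and $N$ be matchings of the same set, and fix two pairs of $M$.
\begin{enumerate}
\item If the pairs lie on different cycles of $M\cup N$, then both switches merge these cycles.
\item If $M\tr N$, then exactly one of the two switches preserves this relation. It is the one that pairs points of the same colour in a proper $2$-colouring of the cycle $M\cup N$.
\end{enumerate}
\end{lemma}

\begin{definition}
Let $e$ be an edge of a hypermap $(X;\mu,a,b)$.
\begin{enumerate}
\item The \emph{partial dual} at $e$ exchanges $a_e$ and $b_e$ (see \cite{CV}).
\item A \emph{half-twist} at $e$ is a switch of $b_e$ that preserves $a_e\tr b_e$.
\item A \emph{dual half-twist} at $e$ is a switch of $a_e$ that preserves $a_e\tr b_e$.
\end{enumerate}
These are the \emph{elementary moves}. Two hypermaps are \emph{twisted duals} if they are related by a sequence of elementary moves.
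\end{definition}

Geometrically, a half-twist cuts the disc $e$ along an arc between two of its free sides and reglues the cut in the opposite direction. A dual half-twist is a half-twist conjugated by the partial dual. When $|e|=2$ the elementary moves are the operations $\delta$, $\tau$ and $\delta\tau\delta$ of \cite{EMM}, so for embedded graphs our twisted duals are the usual ones.

\begin{definition}
A \emph{move} at $e$ replaces $(a_e,b_e)$ by any other pair of transitions whose union is a single cycle. It is a \emph{descent} if it increases neither the number of vertices nor the number of faces.
\end{definition}

When $|e|=2$, a move is the action of a non-trivial element of $\langle\delta,\tau\rangle\cong S_3$ on $e$. By Corollary~\ref{c.elem} below, a move at an edge of any size is a product of elementary moves at that edge. Moves are therefore exactly the single-edge twisted duals.

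\begin{example}\label{x.torus}
Let $G$ be the graph on the torus with one vertex and two loops $u,w$. At each loop write $\sigma=(q,p)$, and let $t$ be the third transition. A transition system of $G_m$ is an Euler circuit unless its values at $u,w$ are $pq$, $qp$ or $tt$. Dualizing one loop therefore gives two vertices and two faces. Nevertheless, both loops can be dualized while keeping one vertex and one face, by the four moves
\[
\sigma_u\to(t,p),\qquad \sigma_w\to(p,t),\qquad \sigma_u\to(p,q),\qquad \sigma_w\to(p,q).
\]
\end{example}

\subsection{Return transitions}

Let $x$ be a transition system and $w$ a vertex. Leave $w$ by a half-edge and follow $x$ until first returning to $w$. This pairs the half-edges at $w$, and we call the result the \emph{return transition} $s_x(w)$. It does not depend on $x_w$, and
\begin{equation}\label{e.return}
c(\mu,x)=c\bigl(x_w,s_x(w)\bigr)+\#\{\text{circuits of $x$ that miss }w\}.
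\end{equation}
For matchings $\rho$ and $\beta$ of the same set, put
\[
S(\rho,\beta)=\{(R,B)\mid \rho\tr R,\ R\tr B,\ B\tr\beta\}.
\]
Given a marking $(a,b)$, we say that the members of $S(s_a(w),s_b(w))$ are \emph{allowed} at $w$. By \eqref{e.return}, \emph{a move to an allowed value is a descent}.

\subsection{Double graphs}

Our induction removes vertices of the medial graph. The circuits of $a$ and of $b$ pass through a removed vertex in different ways, so we need to keep track of two graphs.

\begin{definition}
A \emph{double graph} is a pair $(F_1,F_2)$ of Eulerian graphs with the same vertices and the same half-edges at each vertex, but with possibly different edge matchings $\mu_1,\mu_2$. Markings and moves are defined as before. The first component of a marking $(a,b)$ is always read in $F_1$, and the second in $F_2$. Thus a descent is a move that increases neither $c(\mu_1,a)$ nor $c(\mu_2,b)$. For markings $\sigma,\sigma'$, we let $\cost(\sigma,\sigma')$ be the least total number of descents that must be applied to $\sigma$ and to $\sigma'$ to make them equal.
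\end{definition}

Hypermaps correspond to the case $F_1=F_2$. Suppose that $\sigma=(a,b)$ and $\sigma'$ agree on a set $U$ of vertices. To \emph{split off} $U$, delete these vertices and rejoin the remaining half-edges by following $a$ through $U$ in $F_1$, and $b$ through $U$ in $F_2$. For markings that agree with $\sigma$ on $U$, this changes each of the two circuit counts by a constant, and it preserves the return transitions at the remaining vertices. In particular, every descent in the smaller double graph is a descent in the original one.

\section{Descents at large edges}\label{s.large}

In this section all matchings are on a set $Y$ of $2k$ points. We show that edges of size at least three can be dealt with one at a time.

\begin{lemma}\label{l.down}
Let $\rho,\beta$ be matchings. Any pair $(R,B)$ with $R\tr B$ can be taken into $S(\rho,\beta)$ by at most $2k-2$ switches, each of which preserves $R\tr B$ and lowers $c(R,\rho)$ or $c(B,\beta)$. In particular, $S(\rho,\beta)\neq\emptyset$.
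\end{lemma}
\begin{proof}
If $c(R,\rho)>1$, take two pairs of $R$ on different cycles of $R\cup\rho$. By Lemma~\ref{l.switch}, both switches lower $c(R,\rho)$ and one of them preserves $R\tr B$. Repeat, and then treat $B$ in the same way.
\end{proof}

We will induct on $k$ by the following contraction. If $xy\notin M$, let $M/xy$ be the matching of $Y\setminus\{x,y\}$ in which the pairs of $M$ at $x$ and $y$ are replaced by the single pair $M(x)M(y)$. A \emph{hook} for $(\rho,\beta)$ is a triple $(x,y,z)$ of distinct points with $xy\notin\rho$ and $yz\notin\beta$. Let $S[x,y,z]$ be the set of $(R,B)\in S(\rho,\beta)$ with $xy\in R$ and $yz\in B$. Identify $Y\setminus\{x,y\}$ with $Y\setminus\{y,z\}$ by sending $z$ to $x$. Deleting $xy$ from $R$ and $yz$ from $B$ then contracts a path in each of $R\cup\rho$, $R\cup B$ and $B\cup\beta$. It therefore gives a bijection
\begin{equation}\label{e.hook}
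S[x,y,z]\longleftrightarrow S(\rho/xy,\beta/yz),
\end{equation}
under which switches on the right lift to switches on the left. In particular, $S[x,y,z]\ne\emptyset$.

For the base case $k=3$ we use an outer automorphism of $S_6$ (Sylvester's duality between synthemes and duads). It takes the fifteen matchings, viewed as involutions, to the fifteen transpositions, which we view as the edges of $K_6$. We have $M\tr N$ exactly when $MN$ has order three, that is, when the corresponding edges are \emph{adjacent}: they have exactly one end in common. Two matchings differ by a switch exactly when they are distinct and commute, that is, when the corresponding edges are disjoint. Up to relabelling, the set $N(M,M')$ of edges adjacent to both $M$ and $M'$ is one of
\begin{equation}\label{e.duad}
N(12,12)=\{1i,2i\mid 3\le i\le6\},\quad N(12,13)=\{23,14,15,16\},\quad N(12,34)=\{13,14,23,24\}.
\end{equation}
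Each of the first two sets covers all six points, and is connected under the relation of disjointness. The third is a $4$-cycle.

\begin{lemma}\label{l.meet}
If $k\ge3$, then $S(\rho,\beta)\cap S(\rho',\beta')\neq\emptyset$ for all matchings $\rho,\beta,\rho',\beta'$.
\end{lemma}
\begin{proof}
For $k=3$ we need adjacent edges $R\in N(\rho,\rho')$ and $B\in N(\beta,\beta')$. It is enough to find a point that lies on two edges of one of these sets and on an edge of the other. Every set in \eqref{e.duad} has a point of degree at least two, which serves if the other set covers all six points. Otherwise both sets are $4$-cycles, and they have a point in common.

For $k\ge4$, fix $y$ and choose $x\notin\{y,\rho(y),\rho'(y)\}$ and $z\notin\{x,y,\beta(y),\beta'(y)\}$. Then $(x,y,z)$ is a hook for both $(\rho,\beta)$ and $(\rho',\beta')$, and the result follows from \eqref{e.hook} by induction.
\end{proof}

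Say that two members of $S(\rho,\beta)$ are \emph{linked} if they are joined, within $S(\rho,\beta)$, by a sequence of switches of $R$ or of $B$. A set is linked if any two of its members are.

\begin{lemma}\label{l.link}
If $k\ge3$, then $S(\rho,\beta)$ is linked. Moreover, any two of its members are joined by $O(k)$ switches.
\end{lemma}
\begin{proof}
First let $k=3$, so that $R\in N(\rho,B)$ and $B\in N(R,\beta)$. Call $R$ \emph{good} if it is not disjoint from $\beta$, and call $B$ \emph{good} if it is not disjoint from $\rho$. By \eqref{e.duad}, all members with the same good $R$ are linked, and so are all members with the same good $B$.

Every member is linked to one in which $R$ is good. Indeed, if $B$ is good, then $N(\rho,B)$ covers all six points and so contains a good $R$. Otherwise we may take $\rho=12$, $B=34$ and $3\in\beta$. Then $13$ and $23$ are good, while $14$ and $24$ switch to $23$ and $13$.

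It remains to link the good values of $R$.
\begin{itemize}
\item If $\rho$ is adjacent to $\beta$, then the good value $B=\rho$ links all values of $R$.
\item If $\rho=\beta=12$, then $B=1i$ links $R=2i$ to every $R=1j$ with $j\neq i$. This links all eight values.
\item If $\rho=12$ and $\beta=34$, then the good values of $R$ are $13,14,23,24$. Here $B=14$ links $13$ to $24$, and $B=13$ links $14$ to $23$. The two groups are joined by the switches
$(13,35)\to(25,35)\to(25,24)\to(14,24)$.
\end{itemize}

Now let $k\ge4$. By \eqref{e.hook} and induction, every set $S[x,y,z]$ is linked. We claim that, for a fixed pair $xy$, the members with $xy\in R$ are linked. Each of them lies in some $S[x,y,z]$. Given hooks $(x,y,z_1)$ and $(x,y,z_2)$, use $2k\ge8$ to choose
\[
z'\notin\{x,\ y,\ z_1,\ z_2,\ (\beta/yz_1)(x),\ (\beta/yz_2)(x)\}.
\]
The pair $xz'$ is not in $\beta/yz_i$, so it extends to a hook for $(\rho/xy,\beta/yz_i)$. Hence $S[x,y,z_i]$ has a member with $xz'\in B$, for $i=1,2$. Both of these members lie in the linked set $S[y,x,z']$, which proves the claim. By symmetry, the members with a fixed pair $yz\in B$ are linked.

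Given $(R,B)$ and $(R',B')$, fix $y$, put $x=R(y)$ and $x'=R'(y)$, and choose $z\notin\{x,x',y,\beta(y)\}$. Then $(R,B)$ is linked to $S[x,y,z]$, which is linked to $S[x',y,z]$, which is linked to $(R',B')$.

For the bound, suppose that $k\ge17$. Properly $2$-colour each of the cycles $R\cup\rho$, $R\cup B$, $R'\cup\rho$ and $R'\cup B'$. Among any $17$ points, two have the same colour in all four. By Lemma~\ref{l.switch}(2), one switch of $R$ and one of $R'$ make these two points a common pair. Doing this nine times, recolouring and avoiding the points already used, produces nine common pairs. The same argument, applied to $B$ and $B'$ and to the $18$ points of these pairs, makes two of those points $y,z$ a common pair of $B$ and $B'$. After at most $20$ switches, both members therefore lie in $S[R(y),y,z]$, and \eqref{e.hook} lowers $k$ by one. There are only finitely many cases with $k\le16$, so the bound follows.
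\end{proof}

\begin{corollary}\label{c.elem}
Let $e$ be an edge of a hypermap.
\begin{enumerate}
\item Every move at $e$ is a product of elementary moves at $e$.
\item If $|e|=2$, then every descent at $e$ is a product of at most two elementary descents.
\item If $|e|\ge3$, then every move to an allowed value at $e$ is a product of $O(|e|)$ half-twists and dual half-twists, each of which is a descent.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (3) follows from Lemmas~\ref{l.down} and~\ref{l.link} and Equation~\eqref{e.return}. It implies (1) for $|e|\ge3$, since any two values can be moved to the same allowed value. There are no moves when $|e|=1$. When $|e|=2$, a non-elementary move takes $(x,y)$ to $(y,z)$ or to $(z,x)$, where $z$ is the third transition. We can pass through $(x,z)$ or $(z,y)$, respectively. Each of the two steps changes one component directly to its final value, so both are descents if the move is.
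\end{proof}

\section{Descents in $4$-regular graphs}\label{s.four}

Both lemmas on $S(\rho,\beta)$ fail for $k=2$. Vertices of degree four cannot be treated separately, and we must use the way that they interact.

\subsection{Interlacement}

At a vertex of degree four, a value $(x,y)$ with $x\ne y$ is allowed exactly when $x\neq s_a(w)$ and $y\neq s_b(w)$. With all other transitions fixed, the return transition is the one that gives more circuits than the other two. A transition system $a$ of a $4$-regular graph is an Euler system exactly when $a_w\ne s_a(w)$ for all $w$. In that case we write $\bar a_w$ for the third transition at $w$. Note that descents, and splitting off, take Euler systems to Euler systems.

Vertices $u\neq w$ are \emph{interlaced} in an Euler system $a$ if one of its circuits visits them in the order $u,w,u,w$. The interlace matrix $A$ is the adjacency matrix of this relation over $GF(2)$. We need the extended Cohn--Lempel equality.

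\begin{theorem}[Traldi {\cite[Theorem 4]{Tr}}]\label{t.null}
Let $a$ be an Euler system of a $4$-regular graph, and let $x$ be a transition system. Form $A_x$ from $A$ by deleting the row and column of each $v$ with $x_v=a_v$, and by changing the diagonal entry to $1$ for each $v$ with $x_v=\bar a_v$. Then $c(\mu,x)-c(\mu,a)$ is the nullity of $A_x$ over $GF(2)$.
\end{theorem}

The following consequences are familiar from the theory of interlacement. We include the proofs.

\begin{lemma}\label{l.int}
Let $a$ and $a'$ be Euler systems of a $4$-regular graph.
\begin{enumerate}
\item Let $u\ne w$, and change $a_u$ to $\bar a_u$. The return transition at $w$ becomes $\bar a_w$ if $u$ and $w$ are interlaced in $a$, and is unchanged otherwise. In the interlaced case, if $a_w$ is next changed to $s_a(w)$, then the return transition at $u$ becomes $a_u$. Here all symbols refer to the original system $a$.
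\item If $w$ is interlaced with no vertex in $a$, then $s_{a'}(w)=s_a(w)$.
\item Let $W$ be a set of vertices that is closed under interlacement in $a$. If $a'_v\in\{a_v,s_a(v)\}$ for all $v\in W$, then $\{a'_v,s_{a'}(v)\}=\{a_v,s_a(v)\}$ for all $v\in W$.
\item If $a'_v=s_a(v)$ for all $v$, then for every $u$ there is a vertex $w$ that is interlaced with $u$ in both $a$ and $a'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x$ agree with $a$ outside $\{u,w\}$. If $u$ and $w$ are not interlaced, then $A_x$ is singular exactly when $x_u=s_a(u)$ or $x_w=s_a(w)$. If they are interlaced, then it is singular exactly when $(x_u,x_w)$ is $(a_u,s_a(w))$, $(s_a(u),a_w)$ or $(\bar a_u,\bar a_w)$. This gives (1). In (2), the row of $w$ in $A$ is zero, so $s_a(w)$ gives the greatest nullity whatever the other transitions are.

In (3), the matrix $A_{a'}$ is nonsingular and splits into a block for $W$ and a block for its complement. The block for $W$ is alternating, and so has even order. Changing $a'_v$ to the other member of $\{a_v,s_a(v)\}$ gives an alternating block of odd order, which is singular. That other member is therefore $s_{a'}(v)$.

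In (4), $A=A_{a'}$ is nonsingular. Expanding its Pfaffian along the row of $u$ gives a vertex $w$ such that $A_{uw}=1$ and $A$ remains nonsingular when $u$ and $w$ are deleted. So changing $a'$ to $a$ at $u$ and $w$ gives an Euler system. By (3), $a_u$ and $a_w$ are the return transitions of $a'$. The first paragraph, applied to $a'$, now shows that $u$ and $w$ are interlaced in $a'$.
\end{proof}

\subsection{Stuck vertices}

For the rest of this section, $\sigma=(a,b)$ and $\sigma'=(a',b')$ are markings of a $4$-regular double graph with $n$ vertices. We write $w\to(x,y)$ for the move at $w$ to the value $(x,y)$.

A vertex $w$ is \emph{stuck} if $\sigma_w$ and $\sigma'_w$ cannot be made equal by applying at most one descent at $w$ to each marking.

\begin{lemma}\label{l.stuck}
The transitions at a stuck vertex $w$ can be named $p,q,t$ so that
\[
s_a(w)=p,\qquad s_{a'}(w)=q,\qquad \{s_b(w),s_{b'}(w)\}=\{p,q\}.
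\]
Moreover, none of $a,b,a',b'$ uses its own return transition at $w$.
\end{lemma}
\begin{proof}
A value $(x,y)$ with $x\ne y$, $x\notin\{s_a(w),s_{a'}(w)\}$ and $y\notin\{s_b(w),s_{b'}(w)\}$ is allowed for both markings. Such a value exists unless these two sets are equal and have two elements. If $a_w=p$, then $w\to(p,t)$ increases no circuit count for either marking, so $w$ is not stuck. The other three systems are symmetric.
\end{proof}

Thus, if every vertex is stuck, then $a,b,a',b'$ are Euler systems. We use the letters $p,q,t$ at every vertex.

\begin{lemma}\label{l.third}
Suppose that every vertex is stuck, and that one of $a,b,a',b'$ uses $t$ at some vertex. Then there is a set $U$ of one or two vertices such that at most $2|U|$ descents make the markings agree on $U$.
\end{lemma}
\begin{proof}
Suppose that there is no such set. We may exchange $\sigma$ with $\sigma'$. We may also exchange $F_1$ with $F_2$, together with the two components of each marking. These symmetries fix $t$, so we may assume that $W=\{w\mid b'_w=t\}$ is non-empty. Symbols such as $a_v$, $\bar a_v$ and $s_a(v)$ will always refer to the markings before any descent.

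Let $w\in W$. Then $\sigma'_w=(p,t)$, since $a'_w\neq q$. By Lemma~\ref{l.int}(2), some vertex is interlaced with $w$ in $a$. Let $u$ be any such vertex. Apply to $\sigma$ a descent
\begin{equation}\label{e.help}
u\to(\bar a_u,y),\qquad\text{where } y\notin\{\bar a_u,s_b(u)\}.
\end{equation}
The first return transition at $w$ is then $\bar a_w\neq p$. If the second is not $t$, then $w\to(p,t)$ is allowed, and $U=\{w\}$ works. So the second return transition has changed to $t$. By Lemma~\ref{l.int}(1), it follows that $y=\bar b_u$, that $u$ and $w$ are also interlaced in $b$, and that $\bar b_w=t$.

In particular, $b_w\ne t$ for all $w\in W$. A common value of $b_v$ and $b'_v$ would avoid both $p$ and $q$, so there is none. By symmetry,
\begin{equation}\label{e.differ}
a_v\ne a'_v\quad\text{and}\quad b_v\neq b'_v\qquad\text{for every vertex }v.
\end{equation}

\emph{Case 1: $s_b(w)=q$.} After \eqref{e.help}, the move $w\to(p,q)=(s_a(w),s_b(w))$ is allowed. By Lemma~\ref{l.int}(1), the return transitions at $u$ then become $a_u$ and $b_u$, so $u\to\sigma'_u$ is allowed by \eqref{e.differ}. For $\sigma'$, the return transitions at $w$ are $q$ and $p$, so $w\to(p,q)$ is allowed there too. These four descents show that $U=\{u,w\}$ works.

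We may therefore assume that $s_b(w)=p$. Then $s_{b'}(w)=q$ and $\sigma_w=(t,q)$.

\emph{Case 2: $a'_u=t$.} After \eqref{e.help}, the return transitions at $w$ are $q$ and $t$, so $w\to(t,p)$ is allowed. This move changes only the second component. The return transitions at $u$ are now $p$ and $b_u$, so $u\to\sigma'_u$ is allowed. For $\sigma'$, both return transitions at $w$ are $q$, so $w\to(t,p)$ is allowed there too. Again $U=\{u,w\}$ works.

\emph{Case 3: $a'_u\neq t$ and $b'_u\ne t$.} Here $\sigma'_u=(s_a(u),s_b(u))$. Instead of \eqref{e.help}, apply $w\to(q,t)=(\bar a_w,\bar b_w)$ to $\sigma$. This changes both return transitions at $u$, so $u\to\sigma'_u$ is then allowed, and $U=\{u\}$ works.

The only remaining possibility is that $u\in W$. Since $w$ and $u$ were arbitrary, $W$ is closed under interlacement in $a$, and every $w\in W$ has $a_w=t$ and $a'_w=p=s_a(w)$. Lemma~\ref{l.int}(3) now gives $\{p,q\}=\{t,p\}$ at such a vertex, which is a contradiction.
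\end{proof}

\subsection{The bound $2n$}

Lemma~\ref{l.third} leaves one situation, in which our argument may spend five descents on two vertices. We will show that the extra descent is recovered later.

Call $(\sigma,\sigma')$ \emph{opposite} if $a,b,a',b'$ are Euler systems and, at every vertex $v$, the transitions can be named so that
\[
\sigma_v=(q,p),\qquad \sigma'_v=(p,q),\qquad s_a(v)=p.
\]
Then $s_{a'}(v)=q$ for all $v$, by Lemma~\ref{l.int}(3). As before, $t$ denotes the third transition. Call an opposite pair \emph{favourable} if $s_b(u)=t$ for some vertex $u$.

\begin{lemma}\label{l.fav}
Start with an opposite pair, and apply descents at two vertices $u$ and $w$ only. Suppose that the resulting markings agree at $u$ and $w$, and satisfy $a_u=p$, $a_w=p$ and $s_b(w)\neq s_{b'}(w)$. Then splitting off $\{u,w\}$ leaves a favourable pair.
\end{lemma}
\begin{proof}
The new system $a$ uses $p$ or $q$ at every vertex. By Lemma~\ref{l.int}(3), applied to the old and new systems, $s_a(v)=p$ still holds for $v\notin\{u,w\}$. So the remaining pair is opposite. If it is not favourable, then the new systems satisfy $b'_v=q=s_b(v)$ for $v\notin\{u,w\}$, and $b'_v=b_v$ for $v\in\{u,w\}$. Lemma~\ref{l.int}(3) gives $\{b'_w,s_{b'}(w)\}=\{b_w,s_b(w)\}$, and hence $s_b(w)=s_{b'}(w)$, contrary to hypothesis.
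\end{proof}

\begin{proposition}\label{p.four}
We have $\cost(\sigma,\sigma')\le2n$. If the pair is favourable, then $\cost(\sigma,\sigma')\le2n-1$.
\end{proposition}
\begin{proof}
We prove both statements by induction on $n$. For $n=0$ the cost is zero and no pair is favourable. Whenever the markings have been made to agree at some vertices, we split these off and apply the inductive hypothesis. Every move below is to an allowed value, by Lemma~\ref{l.int}(1).

Suppose first that the pair is favourable. Choose $u$ with $s_b(u)=t$. By Lemma~\ref{l.int}(4), choose $w$ interlaced with $u$ in both $a$ and $a'$. Apply $u\to(t,q)$ to $\sigma$. The return transitions of $\sigma$ at $w$ are now $t$ and some $r\in\{q,t\}$. At least one of the following cases occurs.
\begin{itemize}
\item If $s_{b'}(w)=t$, apply $u\to(t,q)$ to $\sigma'$. Both of its return transitions at $w$ are now $t$, and we apply $w\to(q,p)$ to it.
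\item If $r=t$, apply $w\to(p,q)$ to $\sigma$. Its first return transition at $u$ is now $q$, and we apply $u\to(p,q)$ to it.
\item If $r=q$ and $s_{b'}(w)=p$, apply $w\to(p,t)$ and then $u\to(p,q)$ to $\sigma$, and apply $w\to(p,t)$ to $\sigma'$.
\end{itemize}
In each case the markings now agree at $u$ and $w$. The first two cases use three descents in all, so the cost is at most $3+2(n-2)$. The last uses four, and ends with $s_b(w)=q$ and $s_{b'}(w)=p$. By Lemma~\ref{l.fav}, the cost is then at most $4+2(n-2)-1$. Both bounds equal $2n-1$.

Now let the pair be arbitrary. If some vertex is not stuck, or if Lemma~\ref{l.third} applies, then we are done by induction. Otherwise every vertex is stuck and $t$ is never used. Lemma~\ref{l.stuck} then forces $\sigma_v=(q,p)$ and $\sigma'_v=(p,q)$, so the pair is opposite, with $s_b(v)=q$ and $s_{b'}(v)=p$ for all $v$. Choose $u$ and $w$ interlaced in both $a$ and $a'$.

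If they are interlaced in $b'$, apply $u\to(t,p)$ and then $w\to(p,t)$ to $\sigma$, and apply the same two moves in the opposite order to $\sigma'$. These four descents make the markings agree at $u$ and $w$. If $u$ and $w$ are interlaced in $b$, do the same with the roles of $\sigma$ and $\sigma'$ exchanged.

Finally, suppose that they are interlaced in neither $b$ nor $b'$. Apply
\[
u\to(t,p),\quad w\to(p,t),\quad u\to(p,t)\quad\text{to }\sigma,
\qquad\text{and}\qquad
u\to(p,t),\quad w\to(p,t)\quad\text{to }\sigma'.
\]
We still have $s_b(w)=q$ and $s_{b'}(w)=p$, so by Lemma~\ref{l.fav} the remaining pair is favourable. The cost is at most $5+2(n-2)-1=2n$.
\end{proof}

\section{Medial graphs and monotone twisted duality}\label{s.main}

\subsection{The main theorem}

We can now prove our main result. For embedded graphs, the equivalence of its first two statements is Equation~\eqref{e.emm}.

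\begin{theorem}\label{t.main}
The following are equivalent for hypermaps $G$ and $H$.
\begin{enumerate}
\item $G_m$ and $H_m$ are isomorphic as abstract graphs.
\item $G$ and $H$ are twisted duals.
\item Some hypermap can be obtained from both $G$ and $H$ by descents, using at most $2e(G)$ descents in total.
\item Some hypermap can be obtained from both $G$ and $H$ by elementary descents, with partial duals formed only at edges of size two.
\end{enumerate}
Moreover, suppose that $H$ is obtained from $G$ by moves at a set $D$ of edges. Then (3) holds with at most $2|D|$ descents, and (4) holds with $O(\sum_{e\in D}|e|)$ elementary descents, all of them at edges of $D$.
\end{theorem}
\begin{proof}
Moves do not change the abstract medial graph, so each of (2), (3) and (4) implies (1). Clearly (4) implies (2).

Assume (1). By \eqref{e.mark}, $G=F_\sigma$ and $H=F_{\sigma'}$ for markings $\sigma,\sigma'$ of the same graph $F$. Let $D$ be the set of vertices of $F$ at which they differ. It contains no vertex of degree two. In the double graph $(F,F)$, split off the vertices outside $D$.

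If a vertex $w$ of degree at least six remains, then by Lemma~\ref{l.meet} some value at $w$ is allowed for both markings. Move both markings to this value, which takes at most two descents, and split off $w$. Repeat until the double graph is $4$-regular, and then apply Proposition~\ref{p.four}. In all we have used at most $2|D|$ descents, which proves (3). Corollary~\ref{c.elem} breaks them into elementary descents as required in (4). The same argument, applied to the given markings, proves the final statement.
\end{proof}

\subsection{Consequences}

The \emph{move graph} of $G$ has the twisted duals of $G$ as its vertices, two being adjacent if they differ by a move. A set $I$ of pairs of positive integers is a \emph{down-set} if it is closed under decreasing either coordinate.

\begin{corollary}\label{c.down}
Let $G$ be a hypermap and $I$ a down-set. If the set
\[
\{H\mid H_m\cong G_m\text{ and }(v(H),f(H))\in I\}
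\]
is non-empty, then it induces a connected subgraph of the move graph, of diameter at most $2e(G)$. In particular, this holds for the twisted duals with at most $i$ vertices and at most $j$ faces, and for those of Euler genus at least $g$.
\end{corollary}
\begin{proof}
Descents do not leave the set, so this follows from Theorem~\ref{t.main}. By \eqref{e.genus}, a lower bound on the Euler genus is an upper bound on $v(H)+f(H)$.
\end{proof}

An embedding of a connected Eulerian graph is \emph{bi-Eulerian} if it has two faces, each bounded by an Euler circuit. Two Euler circuits $a,b$ bound the faces of such an embedding exactly when $a_w\tr b_w$ at every vertex (see \cite{EE}). We list the two faces in a fixed order.

\begin{corollary}\label{c.bi}
Any two bi-Eulerian embeddings of a connected Eulerian graph with $n$ vertices are joined by a sequence of at most $2n$ steps through bi-Eulerian embeddings, where each step changes only the way that the two faces pass through one vertex.
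\end{corollary}
\begin{proof}
These embeddings are the markings with $v(F_\sigma)=f(F_\sigma)=1$, and the proof of Theorem~\ref{t.main} applies to any two markings.
\end{proof}

\begin{remark}
We also recover the theorems of Kotzig \cite{Ko} and of Abrham and Kotzig \cite{AK}. Extend two Euler circuits $a$ and $a'$ to markings in any way. Each elementary descent in Theorem~\ref{t.main}(4) either fixes the first component or changes it by a switch, and keeps it an Euler circuit. Such a switch is a $\kappa$-transformation.
\end{remark}

\subsection{Sharpness}

We finish by showing that Theorem~\ref{t.main} cannot be improved in three respects. The first is the number of descents. By a \emph{curl} we mean a twisted loop whose ends are consecutive at its vertex. It gives a vertex with a loop in the medial graph. We use curls to destroy symmetries, so that our lower bound holds up to isomorphism.

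\begin{theorem}\label{t.sharp}
For every even $d\ge4$ there are embedded graphs $G$ and $H$, each with one vertex and one face, such that $H$ is the partial dual of $G$ with respect to $d$ edges, and every sequence of moves from $G$ to $H$ through graphs with one vertex and one face has length at least $2d$.
\end{theorem}
\begin{proof}
Let $d=2g$. Take one vertex with untwisted loops whose ends occur in the cyclic order
\[
u_1w_1u_1w_1\ u_2w_2u_2w_2\ \cdots\ u_gw_gu_gw_g .
\]
For $j=1,\dots,2d$, insert $j$ curls side by side into the $j$th gap between these ends. Call the result $G=F_\sigma$, where $\sigma=(a,b)$. Let $H=F_{\sigma'}$ be its partial dual with respect to all of the $u_i$ and $w_i$.

The only pairs interlaced in $a$ are the $\{u_i,w_i\}$. At these vertices $\sigma=(q,p)$ with $p=s_a$, and at a curl $b$ uses $\bar a$. By Theorem~\ref{t.null}, $G$ and $H$ each have one vertex and one face, and no Euler circuit of $F$ has the values $pq$ or $qp$ at $u_i,w_i$.

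The loopless vertices of $F$ are the $u_i$ and $w_i$. They are joined by $2d$ paths through the curls, and these paths have distinct lengths. An automorphism of $F$ therefore preserves each path. Since $g\ge2$, no two loopless vertices meet the same four paths, so an automorphism fixes every half-edge at these vertices. Hence any sequence of moves from $\sigma$ to a marking that represents $H$ ends with the value $(p,q)$ at every $u_i$ and $w_i$.

Fix $i$. The first components at $u_i,w_i$ pass from $qq$ to $pp$, changing at one vertex at a time and avoiding $pq$ and $qp$. So some move at $u_i$ or $w_i$ produces a value of the form $(t,\cdot)$. In the same way, some move there produces a value of the form $(\cdot,t)$. Two further moves produce $(p,q)$ at $u_i$ and at $w_i$. These four moves are distinct, so there are at least $4g=2d$ moves in all.
\end{proof}

Next we show that the Petrie circuits cannot be controlled as well. For an embedded graph $G$, let $z(G)$ be their number, that is, the number of faces of the Petrie dual. It is the number of circuits of the system that uses, at each vertex of $G_m$, the transition used by neither $a$ nor $b$.

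\begin{proposition}\label{p.petrie}
There is an embedded graph $G$ with one vertex and one face such that no sequence of moves leads from $G$ to its geometric dual $G^*$ through graphs $K$ with $v(K)=f(K)=1$ and $z(K)\le z(G)=z(G^*)$.
\end{proposition}
\begin{proof}
Join two vertices $u$ and $w$ by four paths with $1$, $2$, $3$ and $4$ inner vertices, and add a loop at each of the ten inner vertices. Call this $4$-regular graph $F$. Identify the transitions at $u$, and those at $w$, with the three pairings of the four paths. A transition system $x$ has one circuit for each loop that it closes up, together with two more if $x_u=x_w$, and one more otherwise.

A marking orders the three pairings at $u$, and at $w$, as (vertex, face, Petrie). If $v(F_\sigma)=f(F_\sigma)=1$, then the Petrie system closes up all ten loops. So $z(F_\sigma)\ge11$, with equality exactly when the two orderings differ in every position. Let $G$ be given by such a marking.

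Two orderings of three objects that differ in every position have the same parity. A move changes at most one of the two orderings, so this common parity is constant along any sequence of the stated kind. It is also preserved by automorphisms of $F$, since they preserve each of the four paths. But geometric duality reverses it.
\end{proof}

Finally, the direction of the monotonicity cannot be reversed. The cube and the octahedron are plane twisted duals. Every edge of the cube joins two different vertices and separates two different faces, so by \eqref{e.return} every move on the cube raises its Euler genus. Thus Corollary~\ref{c.down} is false for the twisted duals of Euler genus \emph{at most} $g$.

\section{Further directions}

We collect some questions that our results leave open.

\begin{enumerate}
\item Is there a version of Theorem~\ref{t.main} for partial duality alone, if two edges may be dualized in one step? For a plane graph, the partial duals with one vertex and one face correspond to the partitions of its edges into two spanning trees, and these are connected by \cite{FRS}.

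\item Twisted duality acts on vf-safe delta-matroids \cite{BH,CMNR}. Lemma~\ref{l.int}(3) and (4) depend on the alternating matrices of Theorem~\ref{t.null}. Does the bound $2n$ hold for delta-matroids that are not binary?

\item Can the obstruction in Proposition~\ref{p.petrie} always be avoided by allowing a bounded number of extra Petrie circuits?

\item The bound $2|D|$ is sharp, but the graphs in Theorem~\ref{t.sharp} have many edges outside $D$. What is the best bound in terms of $e(G)$ alone, when graphs are taken up to isomorphism?

\item By Corollary~\ref{c.bi}, the Markov chain that resamples a bi-Eulerian embedding at a random vertex is irreducible. Does it mix rapidly?
\end{enumerate}

\end{document}
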